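\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Scaling limit of semiflexible polymers: a short proof]{A Short Proof of the Phase Transition in the Scaling Limit of Semiflexible Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
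We study the Gaussian interface on $\Z^d$ whose energy is a gradient term plus a Laplacian term, with a relative weight that depends on the size of the system. Cipriani, Dan and Hazra proved that, according to the growth of this weight, the rescaled interface converges to the Gaussian free field, to a mixed field or to the continuum membrane model. We derive their theorem, both for continuous functions and for distributions, from one elementary Fourier inequality. The proof is the same in the three regimes. It uses no finite difference error estimates, Green's function bounds, elliptic regularity or eigenvalue asymptotics. The distributional limit is obtained on all bounded Lipschitz domains and for a wider range of Sobolev indices.
\end{abstract}
\maketitle

\section{\bf Introduction}
A semiflexible polymer, or membrane, on a finite set $\Lambda\subset\Z^d$ is a random height function $\varphi:\Z^d\to\R$ that vanishes outside $\Lambda$ and has density proportional to $\e^{-H(\varphi)}$ on $\R^\Lambda$, where
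\begin{equation}\label{eq:H}
H(\varphi)=\sum_{x\in\Z^d}\Big(\frac1{4d}|\nabla\varphi_x|^2+\frac\kappa2(\Delta\varphi_x)^2\Big)
=\frac12\sum_{x\in\Z^d}\varphi_x\,(-\Delta+\kappa\Delta^2)\varphi_x .
\end{equation}
Here $\nabla\varphi_x=(\varphi_{x+e_i}-\varphi_x)_{i\le d}$, $\Delta\varphi_x=\frac1{2d}\sum_{i}(\varphi_{x+e_i}+\varphi_{x-e_i}-2\varphi_x)$, and $\kappa\ge0$ measures the bending rigidity against the lateral tension.

The gradient term alone gives the discrete Gaussian free field. The Laplacian term alone gives the membrane model, whose scaling limit was found in \cite{CD} for $d=1$ and in \cite{CDHmm} for $d\ge2$. For fixed $\kappa$ the gradient term prevails in the limit \cite{CDHmixed}. On a set of diameter $N$, however, the slowest modes have $\Delta$ of order $N^{-2}$, so the two terms should compete when $\kappa=\kappa(N)$ is of order $N^2$. Cipriani, Dan and Hazra \cite{CDH} confirmed this by proving the following trichotomy.
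\begin{itemize}
\item[(a)] If $\kappa\gg N^2$, the limit is the continuum membrane model.
\item[(b)] If $\kappa\sim2dN^2$, the limit is the Gaussian field with covariance $(-\Delta_c+\Delta_c^2)^{-1}$.
\item[(c)] If $\kappa\ll N^2$, the limit is the Gaussian free field.
\end{itemize}
The convergence holds in the space of continuous functions for $d\le3$ in (a) and (b), and for $d=1$ in (c). In the other cases it holds in a negative Sobolev space.

The proof in \cite{CDH} rests on three error estimates for finite difference schemes. Two extend the work of Thom\'ee \cite{Thomee}, and the third uses a cut-off to control the boundary layer in regime (c). Tightness is obtained there from elliptic regularity, bounds on eigenfunctions and Weyl's law in high dimensions. In low dimensions it is obtained from the Brascamp--Lieb inequality, a random walk representation and the Green's function estimates of \cite{MS}. The closest later work is that of De Nitti and Schweiger \cite{DS}. They treat the pure powers $(-\Delta)^s$ on Lipschitz domains, in essentially optimal topologies, by proving a sharper finite difference error estimate in Fourier space. We also mention \cite{Thoma} on non-Gaussian membranes and \cite{Hwang} on the bulk covariance of \eqref{eq:H} in $d=2$.

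Our observation is that the discretization error need not be estimated. We use only a lower bound on the energy, and in a lower bound the subordinate term of \eqref{eq:H} can be dropped because it is nonnegative. This bound gives tightness directly. It also forces every weak limit of solutions of the discrete Dirichlet problem to satisfy the right boundary conditions. The limiting equation then has to be checked only against compactly supported test functions, which do not see the boundary layer.

The individual tools are classical, and our contribution is to show that they suffice. Proving convergence of a difference scheme by energy bounds and compactness goes back to Courant, Friedrichs and Lewy \cite{CFL}. Discrete Sobolev norms in Fourier form, the discrete Poincar\'e inequality and the description of Dirichlet conditions by supports all appear in \cite{DS}. Our splitting of frequencies is the one familiar from Nash's inequality. The trace computation in Section~\ref{sec:high} is the usual proof of Maurin's theorem on Hilbert--Schmidt embeddings, and the translation argument in Section~\ref{sec:key} is also standard; see \cite{AF} for both. As in \cite{CDH}, tightness of continuous fields is checked by Kolmogorov's criterion. Bounding the increments by duality is done for finite elements in \cite{LRH}.

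\medskip\noindent{\em Structure of the article.}
Section~\ref{sec:setup} contains the two limit theorems and the deterministic Proposition~\ref{prop:key} behind them. The higher dimensional theorem is proved in Section~\ref{sec:high}, the lower dimensional one in Section~\ref{sec:low}, and the proposition in Section~\ref{sec:key}.

\medskip\noindent{\em Notation.}
The relations $a\gg b$, $a\sim b$, $a\ll b$ mean that $a/b$ tends to $\infty$, $1$, $0$ as $N\to\infty$. The continuum Laplacian is $\Delta_c$, and $\la\cdot,\cdot\ra$ is the inner product of $L^2(D)$. Constants $C$ may vary between occurrences but never depend on $N$.

\section{\bf Set-up and main results}\label{sec:setup}
Let $D\subset\R^d$ be a bounded Lipschitz domain, for instance a smooth domain or a cube. As in \cite{CDH}, we take $\Lambda=\Lambda_N$ to be the set of $x\in\Z^d$ such that all lattice points within $\ell^1$ distance $2$ of $x$ lie in $N\overline D$. To each regime we attach an operator $L$ of order $2m$ and a normalization $\mathbf c_N$:
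\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|c|c|c}
&&L&m&\mathbf c_N\\\hline
\text{(a)}&\kappa\gg N^2&\Delta_c^2&2&(2d)^{-1}\sqrt\kappa\,N^{(d-4)/2}\\
\text{(b)}&\kappa\sim2dN^2&-\Delta_c+\Delta_c^2&2&(2d)^{-1}\sqrt\kappa\,N^{(d-4)/2}\\
\text{(c)}&\kappa\ll N^2&-\Delta_c&1&(2d)^{-1/2}N^{(d-2)/2}
\end{array}
\]
Throughout we fix one regime and take $N$ large.

Let $H_0^m(D)$ be the closure of $C_c^\infty(D)$ in $H^m(\R^d)$. For $f\in L^2(D)$, the solution $L^{-1}f$ of the Dirichlet problem is the unique function $u$ such that
\begin{equation}\label{eq:weak}
u\in H_0^m(D),\qquad \la u,Lg\ra=\la f,g\ra\quad\text{for all }g\in C_c^\infty(D).
\end{equation}
The operator $L^{-1}$ is compact, self-adjoint and positive on $L^2(D)$. Hence there is an orthonormal basis $(w_j)$ with $L^{-1}w_j=\lambda_j^{-1}w_j$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$.

We put $h=1/N$ and $R_h=h\Lambda_N$, and define the rescaled field by
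\[
\psi_h(x)=\mathbf c_N\,\varphi_{Nx},\qquad x\in h\Z^d .
\]

\subsection{Lower dimensional results}
We interpolate a function $v$ on $h\Z^d$ as in \cite{CDH}. Write $t\in\R^d$ as $t=x_0+h\theta$ with $x_0\in h\Z^d$ and $\theta\in[0,1)^d$. Order the coordinates so that $\theta_{i_1}\ge\dots\ge\theta_{i_d}$, let $x_l=x_{l-1}+he_{i_l}$, and set
\begin{equation}\label{eq:interp}
I_hv(t)=v(x_0)+\sum_{l=1}^d\theta_{i_l}\big(v(x_l)-v(x_{l-1})\big).
\end{equation}
Thus $I_hv$ is the continuous extension of $v$ that is affine on each simplex $[x_0,\dots,x_d]$.

\begin{theorem}[{\cite[Theorem 2.1]{CDH}}]\label{thm:low}
Let $D=(0,1)^d$ and $d<2m$; that is, $d\le3$ in regimes {\rm(a)} and {\rm(b)}, and $d=1$ in regime {\rm(c)}. Then $I_h\psi_h$ converges in distribution in $C(\overline D)$ to the centered continuous Gaussian process whose covariance is the Green's function $G_D$, the continuous integral kernel of $L^{-1}$.
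\end{theorem}
In regime (c) one has $G_D(x,y)=\min\{x,y\}-xy$, so the limit is the Brownian bridge.

\subsection{Higher dimensional results}
For $s>0$ let $\cH_0^s$ be the completion of $C_c^\infty(D)$ in the norm
\[
\|f\|_s^2=\sum_j\lambda_j^{s/m}\la f,w_j\ra^2,
\]
and let $\cH^{-s}$ be its dual, with norm $\|\cdot\|_{-s}$. In the three regimes this is the space $\cH^{-s}_{\Delta^2}(D)$, $\cH^{-s}_{-\Delta+\Delta^2}(D)$ or $\cH^{-s}_{-\Delta}(D)$ of \cite{CDH}. With $(Z_j)$ independent standard Gaussians, define
\[
(\Psi_N,f)=h^d\sum_{x\in R_h}\psi_h(x)f(x),\qquad\qquad \Psi^L=\sum_j\lambda_j^{-1/2}Z_jw_j .
\]
The field $\Psi^L$ is, respectively, the continuum membrane model, the continuum mixed model or the Gaussian free field.

\begin{theorem}\label{thm:high}
Let $d\ge1$ and let $k$ be the smallest multiple of $m$ larger than $d/2$. For every $s>k$, the field $\Psi_N$ converges in distribution to $\Psi^L$ in $\cH^{-s}$.
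\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.8]{CDH}. That theorem assumes a smooth boundary and requires $s>s_d$ in regimes (a) and (b), for an explicit $s_d\ge d/2+4$, and $s>d/2+\lfloor d/2\rfloor+2$ in regime (c). Here $k\le d/2+m$.
\end{remark}

\subsection{Main ingredients in the proofs}
Let $V_h$ be the space of real functions on $h\Z^d$ that vanish outside $R_h$. Write $\la u,v\ra_h=h^d\sum_{x\in h\Z^d}u(x)v(x)$, with norm $\|\cdot\|_h$. Since $R_h\subset\overline D$, we have $h^d|R_h|\le C$. For $v\in V_h$ set
\[
\hat v(\xi)=h^d\sum_xv(x)\e^{-\ii\xi\cdot x},\qquad T_h=[-\pi/h,\pi/h]^d .
\]
Fourier inversion and Parseval's identity read
\begin{equation}\label{eq:fourier}
v(x)=(2\pi)^{-d}\int_{T_h}\hat v(\xi)\e^{\ii\xi\cdot x}\dd\xi,\qquad \|v\|_h^2=(2\pi)^{-d}\int_{T_h}|\hat v|^2\dd\xi .
\end{equation}
Let $\Delta_hv(x)=h^{-2}\sum_i(v(x+he_i)+v(x-he_i)-2v(x))$ and $\rho=\kappa/(2dN^2)$, and define
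\[
L_h=\begin{cases}\Delta_h^2-\rho^{-1}\Delta_h&\text{if }m=2,\\-\Delta_h+\rho\,\Delta_h^2&\text{if }m=1,\end{cases}
\qquad\qquad \cE_h(v)=\la v,L_hv\ra_h .
\]
In each regime the coefficients of $L_h$ converge to those of $L$.

\begin{proposition}\label{prop:key}\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that
\begin{equation}\label{eq:key}
\int_{T_h}(1+|\xi|^{2m})\,|\hat v(\xi)|^2\dd\xi\le C\,\cE_h(v)\qquad\text{for all }v\in V_h .
\end{equation}
In particular $\cE_h$ is positive definite on $V_h$.
\item Let $f\in C_c^\infty(D)$, and let $u_h\in V_h$ be the solution of $L_hu_h=f$ on $R_h$. Then $\la f,u_h\ra_h\to\la f,L^{-1}f\ra$.
\end{enumerate}
\end{proposition}

The link with the random field is as follows. Under $x\mapsto hx$, the operator $-\Delta+\kappa\Delta^2$ becomes $\frac{h^2}{2d}(-\Delta_h+\rho\Delta_h^2)=\mathbf c_N^2h^dL_h$. Therefore $H(\varphi)=\frac12\cE_h(\psi_h)$, which says that $\psi_h$ is a standard Gaussian vector in the Euclidean space $(V_h,\cE_h)$. So for each linear functional $\ell$ on $V_h$, the variable $\ell(\psi_h)$ is a centered Gaussian whose variance is the squared norm of $\ell$:
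\begin{equation}\label{eq:dual}
\var\,\ell(\psi_h)=\sup_{v\in V_h\setminus\{0\}}\frac{\ell(v)^2}{\cE_h(v)} .
\end{equation}
For any function $f$ on $R_h$, the functional $\ell(v)=\la f,v\ra_h$ is represented in $(V_h,\cE_h)$ by the solution $u_h$ of $L_hu_h=f$ on $R_h$. Also $\|v\|_h^2\le C\cE_h(v)$ by \eqref{eq:fourier} and \eqref{eq:key}. Hence part (1) of the proposition and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:var}
\var(\Psi_N,f)=\cE_h(u_h)=\la f,u_h\ra_h\le Ch^d\sum_{x\in R_h}f(x)^2,
\end{equation}
with $C$ independent of $f$.

\subsection{Discussion}
Proposition~\ref{prop:key}(2) replaces the error estimates of \cite[Theorem 2.10]{CDH}. Those estimates give a rate of convergence when $L^{-1}f$ is smooth enough up to the boundary. Our argument gives no rate, and the limit theorems require none. In return it needs no smoothness of $L^{-1}f$, so the corners of the cube in Theorem~\ref{thm:low} cause no difficulty.

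\section{\bf Proof of Theorem~\ref{thm:high}}\label{sec:high}

\subsection{Finite dimensional convergence}
Let $f\in C_c^\infty(D)$. By \eqref{eq:var} and Proposition~\ref{prop:key}(2),
\begin{equation}\label{eq:fdd}
(\Psi_N,f)\overset{d}{\longrightarrow}\mathcal N\big(0,\la f,L^{-1}f\ra\big).
\end{equation}
Since $\la f,L^{-1}f\ra=\sum_j\lambda_j^{-1}\la f,w_j\ra^2$, this is the law of $(\Psi^L,f)$.

\subsection{Tightness}
We first check that point evaluations are uniformly bounded on $\cH_0^k$. For $f\in C_c^\infty(D)$, \eqref{eq:weak} gives $\la Lf,w_j\ra=\lambda_j\la f,w_j\ra$. As $k/m$ is an integer, iteration yields $\|f\|_k^2=\la L^{k/m}f,f\ra$. The symbol of $L$ is at least $|\xi|^{2m}$, and $\|f\|_k^2\ge\lambda_1^{k/m}\la f,f\ra$. So the Fourier transform $\mathcal Ff$ on $\R^d$ satisfies $\int(1+|\xi|^{2k})|\mathcal Ff|^2\le C\|f\|_k^2$. Since $2k>d$, Cauchy--Schwarz gives
\[
\sup|f|\le\int_{\R^d}|\mathcal Ff|\dd\xi\le C\|f\|_k .
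\]
Thus $\cH_0^k\subset C(\overline D)$, and $\|\delta_x\|_{-k}\le C$ for all $x\in\overline D$. In particular $\Psi_N\in\cH^{-k}$.

Let $(f_i)$ be an orthonormal basis of $\cH_0^k$. Then $\sum_if_i(x)^2=\|\delta_x\|_{-k}^2\le C$, and \eqref{eq:var} gives
\begin{equation}\label{eq:trace}
\E\|\Psi_N\|_{-k}^2=\sum_i\var(\Psi_N,f_i)\le Ch^d\sum_{x\in R_h}\sum_if_i(x)^2\le C .
\end{equation}
In the same way $\sum_j\|w_j\|_{-k}^2=\sum_{i,j}\la w_j,f_i\ra^2=\int_D\sum_if_i^2<\infty$. So the series defining $\Psi^L$ converges in $\cH^{-k}$, in mean square and almost surely.

For $s>k$ the inclusion $\cH_0^s\subset\cH_0^k$ is compact, because the ratio $\lambda_j^{(k-s)/m}$ of the weights tends to zero. Its adjoint $\cH^{-k}\to\cH^{-s}$ is then compact too. By \eqref{eq:trace} and Markov's inequality, $(\Psi_N)$ is tight in $\cH^{-s}$. By \eqref{eq:fdd}, the characteristic functional of any subsequential limit agrees with that of $\Psi^L$ on $C_c^\infty(D)$, and hence by density on $\cH_0^s$. The limit therefore has the law of $\Psi^L$. \qed

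\section{\bf Proof of Theorem~\ref{thm:low}}\label{sec:low}
Consider first the plane wave $p_\xi(x)=\e^{\ii\xi\cdot x}$. Since \eqref{eq:interp} is a convex combination, $|I_hp_\xi|\le1$. On each simplex the $j$-th partial derivative of $I_hp_\xi$ has modulus $|\e^{\ii h\xi_j}-1|/h\le|\xi_j|$. Therefore
\[
|I_hp_\xi(t)-I_hp_\xi(t')|\le\min\{2,|\xi||t-t'|\}\le2|\xi|^{1/4}|t-t'|^{1/4}.
\]
For $v\in V_h$, apply $I_h$ to the inversion formula in \eqref{eq:fourier}. By Cauchy--Schwarz and \eqref{eq:key},
\[
|I_hv(t)-I_hv(t')|^2\le C|t-t'|^{1/2}\,\cE_h(v)\int_{\R^d}\frac{|\xi|^{1/2}}{1+|\xi|^{2m}}\dd\xi .
\]
The integral is finite because $2m-d\ge1$. By \eqref{eq:dual}, the process $X_N=I_h\psi_h$ thus satisfies
\begin{equation}\label{eq:incr}
\E|X_N(t)-X_N(t')|^2\le C|t-t'|^{1/2},\qquad t,t'\in\R^d .
\end{equation}

The Kolmogorov--Chentsov criterion \cite[Corollary 16.9]{Kal} states that continuous processes $X_N$ on $\R^d$ are tight for locally uniform convergence if $(X_N(0))$ is tight and $\E|X_N(t)-X_N(t')|^a\le C|t-t'|^{b}$ for some $a>0$ and $b>d$. Here $X_N(0)=0$. The increments are Gaussian, so \eqref{eq:incr} gives the moment bound with $a=16$ and $b=4$. Hence $(X_N)$ is tight in $C(\overline D)$.

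Let $X$ be a subsequential limit. It is a centered Gaussian process and inherits \eqref{eq:incr}, so its covariance $K$ is continuous. By Skorokhod's representation theorem we may assume that $X_N\to X$ uniformly, almost surely, along the subsequence. For $f\in C_c^\infty(D)$, the Riemann sums $(\Psi_N,f)=\la X_N,f\ra_h$ then converge to $\la X,f\ra$. Comparing with \eqref{eq:fdd}, we get
\[
\iint_{D\times D}K(x,y)f(x)f(y)\dd x\dd y=\var\la X,f\ra=\la f,L^{-1}f\ra .
\]
By polarization and density, $K$ is a continuous kernel of $L^{-1}$. There is at most one such kernel, so $K=G_D$, and all subsequential limits have the asserted law. \qed

\section{\bf Proof of Proposition~\ref{prop:key}}\label{sec:key}

\subsection{The Sobolev-type inequality}
The symbol of $-\Delta_h$ is
\[
\sigma_h(\xi)=\frac4{h^2}\sum_{j=1}^d\sin^2\frac{h\xi_j}2\ \ge\ \frac4{\pi^2}|\xi|^2,\qquad\xi\in T_h .
\]
The symbol of $L_h$ is $\sigma_h^m$ plus a nonnegative term. By Parseval's identity,
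\begin{equation}\label{eq:top}
\int_{T_h}|\xi|^{2m}|\hat v|^2\dd\xi\le C\cE_h(v).
\end{equation}
For the low frequencies, Cauchy--Schwarz and \eqref{eq:fourier} give
\[
\sup|\hat v|^2\le h^d|R_h|\,\|v\|_h^2\le C_0\int_{T_h}|\hat v|^2\dd\xi,
\]
with $C_0$ depending only on $D$. Choose $r>0$ so that the ball $\{|\xi|\le r\}$ has volume $1/(2C_0)$. This ball carries at most half of $\int_{T_h}|\hat v|^2$, so
\[
\int_{T_h}|\hat v|^2\dd\xi\le2r^{-2m}\int_{T_h}|\xi|^{2m}|\hat v|^2\dd\xi .
\]
Together with \eqref{eq:top}, this proves part (1), and hence also \eqref{eq:var}.

\subsection{Convergence in the Dirichlet problem}
Fix $f\in C_c^\infty(D)$. By \eqref{eq:var} the energies $\cE_h(u_h)$ are bounded, and so are the norms $\|u_h\|_h$. The signed measures
\[
\mu_h=h^d\sum_{x\in R_h}u_h(x)\delta_x
\]
on the compact set $\overline D$ have total variation at most $(h^d|R_h|)^{1/2}\|u_h\|_h\le C$. Every subsequence therefore has a further subsequence converging weakly to a signed measure $\mu$ on $\overline D$. Since $\la f,u_h\ra_h=\int f\dd\mu_h$, it suffices to show that any such $\mu$ has a density $u$ satisfying \eqref{eq:weak}.

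\smallskip\noindent{\em Regularity.}
Along the subsequence, $\hat u_h(\xi)=\int\e^{-\ii\xi\cdot x}\dd\mu_h(x)\to\mathcal F\mu(\xi)$ for every $\xi$, and $T_h$ increases to $\R^d$. By \eqref{eq:key} and Fatou's lemma, $\int_{\R^d}(1+|\xi|^{2m})|\mathcal F\mu|^2\dd\xi<\infty$. So $\mu$ has a density $u\in H^m(\R^d)$, supported in $\overline D$.

\smallskip\noindent{\em Boundary conditions.}
Every point of $\overline D$ has a neighborhood $U$ and a vector $y$ such that $(\overline D\cap U)+ty\subset D$ for all small $t>0$. Indeed, at an interior point take $y=0$, and at a boundary point take the upward direction of a chart in which $D$ lies above a graph. A smooth partition of unity writes $u$ as a finite sum of functions in $H^m(\R^d)$, each supported in a compact subset of one such $\overline D\cap U$. The translate of a summand by $ty$ has compact support in $D$, so it lies in $H_0^m(D)$ by mollification. Translation is continuous in $H^m(\R^d)$, and letting $t\downarrow0$ gives $u\in H_0^m(D)$.

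\smallskip\noindent{\em The equation.}
Let $g\in C_c^\infty(D)$. For small $h$ its restriction to $h\Z^d$ belongs to $V_h$. By the symmetry of $L_h$,
\[
\la f,g\ra_h=\la L_hu_h,g\ra_h=\la u_h,L_hg\ra_h=\int L_hg\dd\mu_h .
\]
The left side is a Riemann sum and tends to $\la f,g\ra$. By Taylor's formula, $\Delta_hg\to\Delta_cg$ and $\Delta_h^2g\to\Delta_c^2g$ uniformly, so $L_hg\to Lg$ uniformly. The right side therefore tends to $\la u,Lg\ra$. Thus $u$ satisfies \eqref{eq:weak}, which proves part (2). \qed

\end{document}
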